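# Conley's converse question: isolated invariant sets up to stable continuation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify isolated invariant sets of maps and of flows in Euclidean space up to continuation, when contracting directions may be added. For maps, the complete invariant is the *strong* shift equivalence class of the index map, or equivalently the simple homotopy type of its mapping torus. Consequently a set with trivial Conley index continues stably to the empty set, and the Conley index is a complete stable invariant for maps of $\mathbb R^n$ exactly when $n\le2$. We also find the complete stable obstruction to removing the connecting orbits of an attractor–repeller decomposition.

## 1. Introduction

### The problem and earlier work

A nontrivial Conley index forces a nonempty invariant set, different indices rule out a continuation, and a nonzero connection homomorphism $\Gamma$ forces connecting orbits. Conley asked for a converse [C, p. 83]:

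> To what extent does the homotopy index itself determine the equivalence class of isolated invariant sets which are related by continuation?

The companion question, what $\Gamma$ knows about connecting orbits, is the subject of Sánchez-Gabites [SG], who factors $\Gamma$ through homology localized at a section of those orbits.

The previous answers known to us are partial and concern flows. Reineck showed that every isolated invariant set continues to one in a gradient flow [R1], and minimized the number of critical points under additional hypotheses [R2]. Mrozek, Reineck and Srzednicki refined the index using the topology of the phase space [MRS]. Jongeneel [J] and Kvalheim [K] gave positive answers for asymptotically stable equilibria.

For maps, indices were defined in [RS, Mr1, Sz1, FR]. The finest of these is the shift equivalence class of Szymczak and Franks–Richeson. Weilandt [We] studied the homotopy type of its mapping torus. We know of no earlier classification, for maps or for flows.

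### Definitions

A *system* $(f,S)$ in $\mathbb R^n$ is a continuous map $f:\mathbb R^n\to\mathbb R^n$ with an isolated invariant set $S$. Thus $S=\operatorname{Inv}M\subset\operatorname{int}M$ for a compact $M$, where $\operatorname{Inv}M$ is the union of the full orbits in $M$.

*Continuation* is the equivalence relation generated by homotopies $f_t$ with a common isolating neighbourhood. The class of $(f,S)$ depends only on the germ of $f$ at $S$.

A *stabilization* of $(f,S)$ is $(f\times0,S\times\{0\})$ in $\mathbb R^n\times\mathbb R^k$. Any linear contraction in place of $0$ gives the same class. Two systems are *stably equivalent* if they have stabilizations related by continuation. Stabilization does not change the Conley index. The *suspension* of a system is its product with the repelling fixed point of $y\mapsto2y$ on $\mathbb R$.

A *decomposition* of $S$ is a pair of disjoint isolated invariant sets $A,R\subset S$ such that each full orbit in $S$ lies in $A$, lies in $R$, or is a *connecting orbit*, converging to $R$ backwards and to $A$ forwards. In a continuation of decompositions, three fixed neighbourhoods isolate such a triple $S,A,R$ for every $f_t$.

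Let $\mathcal H$ be the pointed homotopy category of finite, possibly disconnected, CW complexes. Let $\mathcal H_2$ be that of finite CW pairs. Following Williams [Wi], endomorphisms $\varphi,\varphi'$ are *shift equivalent* if there are $r,s,k$ with
$$r\varphi=\varphi'r,\quad s\varphi'=\varphi s,\quad sr=\varphi^k,\quad rs=\varphi'^k .$$
The relation $sr\sim rs$ is called *elementary equivalence*, and it generates *strong shift equivalence*.

A filtration pair $(N,L)$ for $S$ (see §2) gives an index map $\varphi$ on $X=N/L$. The Conley index is its shift equivalence class in $\mathcal H$. We define the **strong index** $\operatorname{sh}(f,S)$ to be its strong shift equivalence class in $\mathcal H$. A decomposition similarly gives a map of pairs $\varphi:(X,Y)\to(X,Y)$ and a strong index in $\mathcal H_2$.

For cellular $\varphi$, let $T_\varphi=X\times[0,1]/(x,1)\sim(\varphi x,0)$ be the mapping torus. It has a base circle $\{*\}\times S^1$ and a class $\xi\in H^1(T_\varphi;\mathbb Z)$ given by the projection to $S^1$.

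### Results

**Theorem A (classification).** *The strong index is well defined. For two systems in $\mathbb R^n$, $n\ge2$, with index maps $\varphi,\varphi'$, the following are equivalent.*

- (a) *They are stably equivalent.*
- (b) *Their strong indices agree.*
- (c) *There is a simple homotopy equivalence $T_\varphi\to T_{\varphi'}$ that is the identity on the base circle and preserves $\xi$.*
- (d) *Their stabilizations to $\mathbb R^{4n+10}$ are related by continuation.*

*Every strong shift equivalence class in $\mathcal H$ is the strong index of some system. This statement and (a)⇔(b) also hold for decompositions, with $\mathcal H_2$ in place of $\mathcal H$.*

For diffeomorphisms, stable equivalence can be realized through diffeomorphisms (Proposition 6).

**Theorem B (when the Conley index is complete).** *Suppose two systems have the same Conley index, represented by $(X,\varphi)$ in $\mathcal H$. Suppose that every component of $X$ has free fundamental group, or that $X$ is connected and $\operatorname{Wh}(\pi_1T_\varphi)=0$. Then the systems are stably equivalent. In particular:*

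1. *A system has trivial Conley index if and only if it is stably equivalent to the empty set.*
2. *For systems in $\mathbb R$ and $\mathbb R^2$, the Conley index is a complete invariant of stable equivalence.*
3. *Any two systems with the same Conley index have stably equivalent suspensions.*

**Theorem C (sharpness).**

1. *There are infinitely many systems in $\mathbb R^3$ with the same Conley index, no two of them stably equivalent. In $\mathbb R^5$ they can be taken to be attractors.*
2. *For every $n\ge1$ there is a system in $\mathbb R^n$ with trivial Conley index that does not continue to the empty set within $\mathbb R^n$.*

Thus stabilization cannot be omitted in any dimension. We do not classify continuation without it.

For a decomposition with index map $\varphi$ on $(X,Y)$, let $i:Y\to X$ be the inclusion and put $Z=X/Y$. The induced maps $\psi$ on $Y$ and $\chi$ on $Z$ are index maps for $A$ and $R$. Write $\{\,,\}$ for stable homotopy classes. The connecting map $\delta\in\{Z,\Sigma Y\}$ of the cofibration induces $\Gamma$ in homology.

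**Theorem D (connecting orbits).** *The following are equivalent.*

- (a) *Some iterated suspension of the decomposition is stably equivalent to a decomposition with no connecting orbits.*
- (b) *There are $\rho\in\{X,Y\}$ and $k\ge0$ with $\rho i=\psi^k$ and $\rho\varphi=\psi\rho$.*
- (c) *$(\Sigma\psi)^k\delta=0$ for some $k$, and the secondary class $u\in\{Z,Y\}$ then given by Lemma 7 satisfies $\psi^lu=\psi w-w\chi$ for some $l\ge0$ and $w\in\{Z,Y\}$.*

For smooth vector fields $v$, define continuation in the same way, stabilization as $(v(x),-y)$, and suspension as $(v(x),y)$.

**Theorem E (flows).** *The pointed simple homotopy type of $B/B^-$, for an isolating block $B$ with exit set $B^-$, is a complete invariant of stable equivalence. Every pointed finite complex occurs.*

### Results used without proof

We use standard simple homotopy theory [Co], the s-cobordism theorem, semialgebraic triangulation [BCR], and the following.

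- **(T1)** [Wl] Let $d\ge3$. A simple homotopy equivalence between connected finite complexes of dimension $\le d$, equal to the identity on a common subcomplex, is homotopic to a sequence of elementary expansions and collapses relative to that subcomplex, through complexes of dimension $\le d+1$.
- **(T2)** [Wd] The Whitehead group vanishes for free groups and for ascending HNN extensions of finitely generated free groups.
- **(T3)** [B, Ch. XII] The group $NK_1(\mathbb ZG)$ embeds in $\operatorname{Wh}(G\times\langle t\rangle)$ as the set of classes $[1-t\nu]$, with $\nu$ a nilpotent matrix over $\mathbb ZG$. It is infinite for $G=\mathbb Z/4$ [Wb].
- **(T4)** [Ch] A surjective map of compact polyhedra with contractible point inverses is a simple homotopy equivalence.

## 2. Invariance of the strong index

In §§2–3 we treat sets and decompositions together. For sets, ignore the subspace $Y$.

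A diagonal argument gives the following standard fact.

**(K)** If $M$ is compact and $O$ is a neighbourhood of $\operatorname{Inv}M$, then $O$ contains the midpoint of every sufficiently long pseudo-orbit in $M$ with sufficiently small jumps.

Hence isolating neighbourhoods persist under small perturbations of $f$, and two that isolate the same set continue to do so.

A *filtration pair* for $S$ is a compact semialgebraic pair $(N,L)$ such that, with $U=N\setminus L$, the set $\overline U$ isolates $S$ and
$$f(\overline U)\subset\operatorname{int}N,\qquad f(L)\cap\overline U=\emptyset .$$
These are the dynamical conditions of [FR], and they are open in $f$. A *filtration triple* $N_0\supset N_1\supset N_2$ is one for which $(N_0,N_2)$, $(N_1,N_2)$ and $(N_0,N_1)$ are filtration pairs for $S$, $A$ and $R$. We then put $(X,Y)=(N_0/N_2,N_1/N_2)$.

**Lemma 1** (compare [Sz2]). *Filtration pairs and triples exist in every neighbourhood of $S$.*

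*Proof.* Let $M$ isolate $S$. Take a grid of closed cubes, and write $Q\to Q'$ if $f(Q)$ meets $Q'$. Let $\mathcal S$ consist of the cubes lying on bi-infinite paths of cubes contained in $M$. Let $\mathcal L$ consist of the other successors of cubes of $\mathcal S$.

By (K), the union $|\mathcal S|$ shrinks to $S$ as the mesh tends to $0$. So for small mesh, all cubes meeting $S$ belong to $\mathcal S$, and $|\mathcal L|\subset M$. There is then no arrow from $\mathcal L$ to $\mathcal S$. Hence $(N_0,N_2)=(|\mathcal S\cup\mathcal L|,|\mathcal L|)$ is a filtration pair.

Let $\mathcal A$ consist of the cubes reachable within $\mathcal S$ from a cube meeting $A$. We claim that $|\mathcal A|$ shrinks to $A$. Otherwise there is a compact neighbourhood $M_A$ of $A$, disjoint from $R$, that such paths leave for arbitrarily small mesh. Extend these paths backwards along orbits in $A$ and forwards in $\mathcal S$, and put time $0$ at the first exit. A limit is a full orbit in $S$, not contained in $A$, whose past lies in $M_A$. This is impossible.

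A full orbit in $|\mathcal S\setminus\mathcal A|$ stays away from $A$, so it lies in $R$. Thus $N_1=|\mathcal A\cup\mathcal L|$ completes the triple. ∎

Call a locally closed set $W\subset\mathbb R^n$ *admissible* if $W\cap f^{-1}W$ is open in $W$ and closed in $f^{-1}W$ (compare [Mo]). Admissibility is preserved by finite intersections and by $f^{-1}$.

If $W$ is also bounded, then $f:W\cap f^{-1}W\to W$ is proper. It therefore extends to a continuous self-map $f_W$ of the one-point compactification $W^+$, sending all other points to $*$. For a filtration pair, $U=N\setminus L$ is admissible, $U^+=N/L$, and $f_U$ is the index map. If $W$ is semialgebraic, then $W^+$ is a compact polyhedron of dimension $\le n$.

For bounded admissible sets $W'\subset W$, consider two *moves*.

- **(O)** $W'$ is open in $W$ and contains $W\cap f^{-1}W$.
- **(C)** $W'$ is closed in $W$ and contains $W\cap f(W)$.

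Each move is an elementary equivalence. In (O), the map $f_W$ factors as $sr$ through the collapse $r:W^+\to W'^+$, and $rs=f_{W'}$. In (C), it factors as $rs$ through the inclusion $r:W'^+\to W^+$, and $sr=f_{W'}$.

**Lemma 2.** *Let $U,V$ be bounded admissible neighbourhoods of $S$ with $\operatorname{Inv}\overline U=\operatorname{Inv}\overline V=S$. Then one set $W$ can be reached from each of them by a decreasing sequence of moves. If $f,U,V$ are semialgebraic, so are all the sets involved.*

*Proof.* Suppose $W$ is bounded and admissible, and $W\subset f^{-j}V$. The set
$$W\cap f^{-j-1}V=W\cap f^{-j}(V\cap f^{-1}V)$$
is obtained from $W$ by a move (O). If $j\ge1$, the set
$$W\cap f^{-j+1}V=W\cap f^{-j+1}(V\cap f^{-1}V)$$
is obtained from $W$ by a move (C). The same holds with $U$ in place of $V$.

So moves lead from $U$ to $U_k=\bigcap_{j=0}^{2k}f^{-j}U$. For large $k$, (K) gives $U_k\subset f^{-k}V$. Further moves then lead to $U_k\cap V_k$, which is symmetric in $U$ and $V$. ∎

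**Proposition 3.** *The strong index is independent of choices and invariant under continuation and stabilization. Suspension replaces $(X,Y,\varphi)$ by $(\Sigma X,\Sigma Y,\Sigma\varphi)$.*

*Proof.* If $(N,L)$ is a filtration pair throughout a homotopy $f_t$, the index maps are homotopic, because $U\times[0,1]$ is admissible for $(x,t)\mapsto(f_tx,t)$. To compare two filtration pairs, we may therefore replace $f$ by a nearby polynomial map. Lemma 2 then gives a strong shift equivalence in $\mathcal H$.

For two triples, let $U_A\subset U$ and $V_A\subset V$ be the respective sets $N_1\setminus N_2$. The moves starting from $U$ respect intersections with $U_A$, and likewise for $V$. We arrive at a single map $\varphi=f_W$ with two invariant subpolyhedra, $Y=(W\cap U_A)^+$ and $Y'=(W\cap V_A)^+$.

By (K), applied to $\overline{U_A}$, we have $\varphi^l(Y)\subset Y'$ for large $l$. The sets $Y_j=Y\cap\varphi^{-j}Y'$ increase from $Y\cap Y'$ to $Y$, and $\varphi(Y_{j+1})\subset Y_j$. So the identity and $\varphi$ give elementary equivalences between consecutive pairs $(W^+,Y_j)$. The same applies with $Y$ and $Y'$ exchanged. This proves independence of choices.

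The strong index is now locally constant along a continuation, hence constant. For stabilization, use the sets $N_j\times D^k$. For suspension, use $N_j\times[-3,3]\,\cup\,N_0\times\{1\le|y|\le3\}$. ∎

## 3. Completeness of the strong index

The next lemma turns the commutativity property of indices [D, Mr2] into an actual continuation.

**Lemma 4.** *Let $\alpha:\mathbb R^n\to\mathbb R^m$ and $\beta:\mathbb R^m\to\mathbb R^n$ be continuous, and let $S$ be an isolated invariant set of $\beta\alpha$. Then $\alpha S$ is an isolated invariant set of $\alpha\beta$, and the stabilizations of the two systems to $\mathbb R^{n+m}$ are related by continuation. The same holds for decompositions.*

*Proof.* The formulas $y_j=\alpha x_j$, $x_{j+1}=\beta y_j$ match the full orbits of the two maps. Let $M$ isolate $S$. Any compact neighbourhood $M'$ of $\alpha S$ with $\beta M'\subset M$ then isolates $\alpha S$. Let $D,D'$ be large balls about $0$. Concatenate the following three homotopies, with $0\le t\le1$:
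$$(x,y)\mapsto(\beta\alpha x,\;t\,\alpha\beta\alpha x),$$
$$(x,y)\mapsto(\beta w,\;\alpha\beta w),\qquad w=(1-t)\alpha x+ty,$$
$$(x,y)\mapsto((1-t)\beta y,\;\alpha\beta y).$$
Use the neighbourhood $M\times D$ for the first two and $D'\times M'$ for the third.

In the second homotopy, every image point satisfies $y=\alpha x$, so $w=\alpha x$ along full orbits. The full orbits in the three neighbourhoods are therefore
$$(x_j,t\alpha x_j),\qquad(x_j,\alpha x_j),\qquad((1-t)x_j,\alpha x_j),$$
where $(x_j)$ ranges over the full orbits in $S$. This gives a continuation from $\beta\alpha\times0$ to $0\times\alpha\beta$. Applied also to $A$ and $R$, it continues decompositions.

Finally, conjugate by a path in $GL^+_{n+m}$ to exchange the factors. If necessary, correct the orientation by a reflection in the factor on which the map is zero. ∎

Let $(X,Y)$ be a pointed compact polyhedral pair, PL embedded in $\mathbb R^m$. Fix a regular neighbourhood $N_0$ of $X$ and a retraction $p:N_0\to X$. For a map $r:X\to X'\subset\mathbb R^{m'}$, let $\hat r:\mathbb R^m\to\mathbb R^{m'}$ be any continuous extension of $rp$.

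Call a map $(X,Y)\to(X',Y')$ *strict* if it sends a neighbourhood of $Y$ into $Y'$ and a neighbourhood of $*$ to $*$. The identity is homotopic, as a map of pointed pairs, to a strict map $e$. Hence every homotopy class contains a strict map.

Let $\varphi$ be a strict self-map of $(X,Y)$. Choose small nested regular neighbourhoods $N_1$ of $Y$ and $N_2$ of $*$ so that
$$\hat\varphi(N_0)\subset X,\qquad\hat\varphi(N_1)\subset Y,\qquad\hat\varphi(N_2)=\{*\}.$$
Let $S_\varphi,A_\varphi,R_\varphi$ be the unions of the full orbits of $\varphi$ in $X\setminus\{*\}$, $Y\setminus\{*\}$ and $X\setminus Y$. They form a decomposition for $\hat\varphi$ with filtration triple $(N_0,N_1,N_2)$. Denote its stable equivalence class by $\kappa(\varphi)$.

**Proposition 5.** *The class $\kappa(\varphi)$ depends only on the strong shift equivalence class of $\varphi$, and $\kappa$ is inverse to $\operatorname{sh}$.*

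*Proof. Homotopies.* Let $\varphi_t$ be a homotopy between strict maps. The composite homotopy $\varphi_0\simeq e\varphi_0\simeq e\varphi_1\simeq\varphi_1$ is strict with respect to fixed neighbourhoods, by compactness. It therefore gives a continuation.

*Elementary equivalences.* Suppose $\varphi\simeq sr$ and $\varphi'\simeq rs$. Choose $r$ strict, so that both composites are strict. Lemma 4 with $\alpha=\hat r$ and $\beta=\hat s$ gives $\kappa(sr)=\kappa(rs)$. The case $s=\mathrm{id}$ shows independence of the embedding and of the retraction.

*$\operatorname{sh}\circ\kappa=\mathrm{id}$.* The natural map $(X,Y)\to(N_0/N_2,N_1/N_2)$ is a homotopy equivalence of pairs, and it intertwines $\varphi$ with the index map.

*$\kappa\circ\operatorname{sh}=\mathrm{id}$.* An index map $\varphi$ of $(f,S)$ is strict, by the condition $f(L)\cap\overline U=\emptyset$ for the pairs $(N_0,N_1)$ and $(N_0,N_2)$. Moreover:

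(∗) A neighbourhood of $S$ in $\mathbb R^n$ is identified with a neighbourhood of $S_\varphi$ in $X$, so that $S=S_\varphi$ and $f=\varphi$ near $S$.

By Tietze's theorem, choose $\alpha:\mathbb R^n\to\mathbb R^m$ equal to this identification near $S$, and $\beta:\mathbb R^m\to\mathbb R^n$ equal to $fp$ near $S_\varphi$. Then $\beta\alpha=f$ near $S$ and $\alpha\beta=\hat\varphi$ near $S_\varphi$. By Lemma 4, $(f,S)$ represents $\kappa(\varphi)$. This argument uses only (∗). ∎

This proves (a)⇔(b) and the realization statement of Theorem A, for sets and for decompositions.

**Proposition 6.** *Let $f_0,f_1$ be orientation-preserving diffeomorphisms of $\mathbb R^m$, with $(f_0,S_0)$ and $(f_1,S_1)$ related by continuation. Then the systems $(f_i\times\frac12\mathrm{id},S_i\times\{0\})$ in $\mathbb R^{2m}$ are related by continuation through diffeomorphisms.*

*Proof.* By approximation, the path $f_t$ may be taken smooth. The maps $H_t(x,y)=(f_t(x)+\varepsilon y,-\varepsilon'x)$ are diffeomorphisms.

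For $i=0,1$, deform $f_i\times\frac12\mathrm{id}$ linearly to $(f_i(x),\varepsilon'y)$, and then to $(u,\varepsilon'y)$, where $u=f_i(x)+\varepsilon y$. In the global coordinates $(u,x)$ we have $y=(u-f_i(x))/\varepsilon$. Deform this expression linearly to $-f_i(x)/\varepsilon$, and then to $-x$ by an isotopy from $f_i/\varepsilon$ to the identity. This reaches $H_i$ through diffeomorphisms.

The first deformation is clearly a continuation. Choose $\varepsilon$ small and then $\varepsilon'$ small. All the later maps are then close to some $f_t\times0$ on the finitely many isolating neighbourhoods involved, so (K) applies. ∎

An orientation-reversing diffeomorphism can first be stabilized by $y\mapsto-y/2$.

## 4. Mapping tori: the rest of Theorem A

**(b)⇒(c).** This is Mather's trick (compare [Fe]). Homotopic cellular maps have simple homotopy equivalent mapping tori, because these are obtained from $X$ by attaching $X\times[0,1]$ along homotopic maps.

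Given cellular maps $r:X\to X'$ and $s:X'\to X$, glue their mapping cylinders along $X\sqcup X'$. Collapsing one cylinder onto its target gives $T_{rs}$, and collapsing the other gives $T_{sr}$. Both maps are simple by the sum theorem.

All these equivalences preserve $\xi$ and have degree one on the base circle. So they can be homotoped to the identity there.

**(c)⇒(b) and (d).** The two tori have dimension $\le n+1$. Apply (T1) to each component. This joins the tori by expansions and collapses, relative to the base circle $C$, through complexes $W$ of dimension $\le n+2$.

Transport $\xi$ along this sequence. Let $\widetilde W$ be the corresponding infinite cyclic cover, in which $C$ lifts to a line $\widetilde C$. Put $\overline W=\widetilde W/\widetilde C$. Let $\theta$ be the deck transformation by $-1$. It permutes the cells of $\overline W$ other than $*$ freely, with finitely many orbits.

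A *half* of $\overline W$ is a pointed subcomplex $P$ such that, for each cell $e\ne*$, the set $\{k:\theta^ke\subset P\}$ has the form $[k_e,\infty)\cap\mathbb Z$. Then $\theta$ restricts to a self-map of $P$. We make three observations.

(i) If $W=T_\varphi$, then $\overline W$ is the reduced bi-infinite mapping telescope of $\varphi$. Its part over $(-\infty,0]$ is a half $P$. It deformation retracts onto $X\times\{0\}$, and $(P,\theta)$ is conjugate to $(X,\varphi)$ up to homotopy.

(ii) Let $P,P'$ be halves of the same $\overline W$. For large $k$, the complex $P'$ is obtained from $\theta^kP\cong P$ by attaching finitely many cells. So if one half has the homotopy type of a finite complex of dimension $\le n+2$, all halves do.

After a translation, assume $P'\subset P$. The halves $P_j=P'\cup\theta^jP$ decrease from $P$ to $P'$ in finitely many steps, and
$$\theta P_j\subset P_{j+1}\subset P_j .$$
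The inclusion and $\theta$ thus form an elementary equivalence between $(P_j,\theta)$ and $(P_{j+1},\theta)$.

(iii) Let $W\subset W'$ be an elementary expansion. A half of $\overline{W'}$ meets $\overline W$ in a half. Conversely, given a half $P$ of $\overline W$, choose a lift of the expansion whose attaching map has image in $P$. Attach it and all its positive $\theta$-translates. The result is a half $P'$ of $\overline{W'}$, and $P\subset P'$ is a homotopy equivalence commuting with $\theta$.

These observations give a chain of elementary equivalences from $\varphi$ to $\varphi'$ through finite complexes of dimension $\le n+2$. This proves (b).

Each of these complexes is homotopy equivalent to a polyhedron of the same dimension, which embeds in $\mathbb R^{2n+5}$. Every continuation in the proof of Proposition 5 then takes place in dimension at most $4n+10$. This proves (d). Since (d)⇒(a) is trivial, Theorem A follows. ∎

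The equivalence (b)⇔(c) is a topological counterpart of a theorem of Boyle and Schmieding on matrices over rings [BS]. Their work also suggested the use of $NK_1$ in §6.

## 5. Proof of Theorem B

Let $r,s,k$ be a shift equivalence from $(X,\varphi)$ to any $(X',\varphi')$ in $\mathcal H$. We show that $\varphi$ and $\varphi'$ are strong shift equivalent.

Pointed homotopies $r\varphi\simeq\varphi'r$ and $s\varphi'\simeq\varphi s$ give maps $T_\varphi\to T_{\varphi'}\to T_\varphi$ that respect $\xi$ and the base circles. By the argument of §4, it suffices to show that the second map is a homotopy equivalence and that the Whitehead groups of $T_\varphi$ vanish.

Lift the two maps to equivariant maps $\tilde r,\tilde s$ of the telescopes $\widetilde T_\varphi,\widetilde T_{\varphi'}$, restricting to $r,s$ on each integer level.

If $X$ is connected, both telescopes are connected. Their homotopy groups are the direct limits of $\pi_j(X,*)$ and $\pi_j(X',*)$, on which $s$ induces isomorphisms. This settles the second hypothesis.

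Now suppose that all components of $X$ have free fundamental group. Each compact subset of a telescope deforms into a level. Since $sr\simeq\varphi^k$, the map $g=\theta^{-k}\tilde s\tilde r$ is homotopic to the inclusion on every compact set. So is $\theta^{-k}\tilde r\tilde s$. It follows that $\tilde s$ is bijective on components and injective on all homotopy groups. It remains to see that $g$ is surjective on homotopy groups.

Fix a component of $\widetilde T_\varphi$, with fundamental group $\Pi$, and homotope $g$ to fix a point in it. A sequence of surjections between finitely generated free groups eventually consists of isomorphisms, because the ranks stabilize and these groups are Hopfian. Hence $\Pi$, a sequential direct limit of free groups, is locally free.

On the homotopy classes carried by a given finite subcomplex, $g_*$ acts as some element $\gamma\in\Pi$. If $\Pi$ is abelian, $g_*$ is therefore the identity on $\Pi$. Otherwise $\gamma$ is the same for all large subcomplexes, because a nonabelian subgroup of a locally free group has trivial centralizer. In both cases $g_*$ is an automorphism of $\Pi$.

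For $j\ge2$, the image of $g_*$ in $\pi_j$ is then a $\Pi$-submodule containing a translate of every element. So it is all of $\pi_j$. Thus $\tilde s$ is a homotopy equivalence, and so is $T_{\varphi'}\to T_\varphi$.

The fundamental group of a component of $T_\varphi$ is the mapping torus group of an endomorphism $\alpha$ of a finitely generated free group $F$, induced by the return map of a periodic component of $X$. Replacing $F$ by $\alpha^lF$ does not change this group, and it makes $\alpha$ injective for large $l$. By (T2), the Whitehead group vanishes. This proves the main assertion.

Statement 1 is the case $X=*$. Statement 3 holds because $\pi_1(\Sigma X)$ is free.

For statement 2, take a cubical filtration pair in $\mathbb R^2$ and thicken it to compact surfaces $L'\subset\operatorname{int}N'$. Then $N/L\simeq N'/L'$ is obtained from a planar surface by capping some boundary circles with discs and identifying their centres with $*$. Its components have free fundamental groups. ∎

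## 6. Proof of Theorem C

### Part 1

Let $G=\mathbb Z/4$ and $K=S^1\cup_4e^2$. For a nilpotent $d\times d$ matrix $\nu$ over $\mathbb ZG$, put
$$X_\nu=K\vee S^2_1\vee\dots\vee S^2_d .$$
Let $\varphi_\nu$ be the identity on $K$, and let it send $[S^2_i]$ to $\sum_j\nu_{ij}[S^2_j]\in\pi_2X_\nu$. A high power of $\varphi_\nu$ is homotopic to the collapse onto $K$. So the inclusion and the collapse form a shift equivalence between $(X_\nu,\varphi_\nu)$ and $(K,\mathrm{id})$.

The inclusion $j_\nu:K\times S^1\to T_{\varphi_\nu}$ identifies both fundamental groups with $G\times\langle t\rangle$. The relative chain complex of the universal covers lies in degrees $3$ and $2$, with invertible boundary matrix $1-t\nu$. Hence $j_\nu$ is a homotopy equivalence with torsion $[1-t\nu]$, up to a fixed sign.

We claim that every self-equivalence of $K\times S^1$ preserving $\xi$ is simple. Such a map is homotopic to one of the form $(x,z)\mapsto(h_z(x),z)$, where the $h_z$ are mutually homotopic equivalences of $K$. Let $\tau_0$ be the image of their torsion in $\operatorname{Wh}(G\times\mathbb Z)$. Cut $S^1$ into two arcs. The sum theorem gives torsion $\tau_0+\tau_0-2\tau_0=0$, proving the claim.

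Suppose $\varphi_\nu$ and $\varphi_{\nu'}$ are strong shift equivalent. By §4 there is a simple equivalence $h$ of their tori preserving $\xi$. By the claim, $j_{\nu'}^{-1}hj_\nu$ is simple too. The composition formula gives
$$h_*[1-t\nu]=[1-t\nu'].$$
The group $G\times\mathbb Z$ has finitely many automorphisms. By (T3), the maps $\varphi_\nu$ therefore represent infinitely many strong shift equivalence classes.

To realize them in $\mathbb R^3$, let $N$ be a disjoint union of a solid torus and $d$ spherical shells. Let $L\subset\operatorname{int}N$ consist of a PL simple closed curve winding four times around the solid torus, and one point in each shell. Then $N/L\simeq X_\nu$.

Represent $\varphi_\nu$ by a strict self-map $\varphi$ of $N/L$. Using a collar, arrange that its image misses $\partial N$. Then $S_\varphi$ lies in the open subset $\operatorname{int}N\setminus L$ of $\mathbb R^3$, and the germ of $\varphi$ at $S_\varphi$ extends to a self-map of $\mathbb R^3$. This system satisfies (∗), so its strong index is that of $\varphi_\nu$.

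To obtain attractors, give $X_\nu$ a disjoint base point and apply $\kappa$ to a two-dimensional polyhedral model in $\mathbb R^5$. The torsion argument is unchanged. ∎

### Part 2

We construct an invariant of continuation within $\mathbb R^n$. Let $W\subset\mathbb R^n$ be bounded, semialgebraic and admissible. Taking local multiplicities of cycles identifies
$$\Lambda(W)=\widetilde H_n(W^+;\mathbb Q)$$
with the locally constant functions $W\to\mathbb Q$ that vanish on $W\setminus\operatorname{int}W$. So $\Lambda(W)$ is an algebra under pointwise multiplication.

Let $\Theta=(f_W)_*$, which is a linear map. Put $\Lambda^0=\Lambda(W)$, and let $\Lambda^{j+1}$ be the subalgebra generated by $\Theta\Lambda^j$, with no unit adjoined. Consider the property

(N) $\Lambda^j=0$ for some $j$.

The collapse in a move (O) induces restriction of functions. The inclusion in a move (C) induces extension by zero. So each move gives an algebra homomorphism $h:\Lambda_1\to\Lambda_2$ and a linear map $k$ with $kh=\Theta_1$ and $hk=\Theta_2$. Induction gives
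$$\Lambda_2^{j+1}\subset h(\Lambda_1^j)\subset\Lambda_2^j .$$
Also, $h(\Lambda_1^j)=0$ implies $\Lambda_1^{j+1}=0$. Thus moves preserve (N) in both directions.

Homotopies with fixed $W$ also preserve (N). As in the proof of Proposition 3, it is therefore invariant under continuation in $\mathbb R^n$. It holds for the empty set.

Choose disjoint closed balls $D_1,D_2$, and disjoint closed balls $D_{i1},D_{i2}\subset\operatorname{int}D_i$. If $n=1$, put $D_{i1}$ to the left of $D_{i2}$. Let $f$ be a continuous semialgebraic map that sends $D_{ij}$ onto $D_j$ by a similarity, preserving orientation if $j=1$ and reversing it if $j=2$. The set $U=\bigcup\operatorname{int}D_{ij}$ is admissible, and $\overline U$ isolates an expanding Cantor set $S$. By Lemma 2, we may use $U$ to compute the index and to test (N).

Put $V=\operatorname{int}D_1\cup\operatorname{int}D_2$. Then $f_U=ca$, where $a:U^+\to V^+$ is induced by $f$ and $c:V^+\to U^+$ is the collapse. The self-map $ac$ of $V^+=S^n\vee S^n$ sends both generators $\sigma_1,\sigma_2$ of $\pi_n$ to $\sigma_1\sigma_2^{-1}$. Hence $(ac)^2$ is null-homotopic, and the Conley index is trivial.

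On the other hand, let $E_i$ be the indicator function of $U\cap D_i$. Then $\Theta E_i=E_1-E_2$, whose square is $E_1+E_2$. So $E_1,E_2\in\Lambda^j$ for every $j$, and (N) fails. ∎

## 7. Proof of Theorem D

After enough suspensions, all the finite complexes in this section are simply connected and in the stable range. We omit these suspensions from the notation. Self-maps of the pair $(Y\vee Z,Y)$ are then upper triangular matrices of stable classes. Put
$$\Phi_u=\begin{pmatrix}\psi&u\\0&\chi\end{pmatrix},\qquad u\in\{Z,Y\}.$$

**Lemma 7.** *If $(\Sigma\psi)^k\delta=0$, then after suspension $(X,Y,\varphi)$ is strong shift equivalent in $\mathcal H_2$ to $(Y\vee Z,Y,\Phi_u)$ for some $u$.*

*Proof.* Take $\varphi$ cellular and form the pushout $X_1=Y\cup_\psi X$. Let $r:X\to X_1$ be the natural map. Let $s:X_1\to X$ be the inclusion on $Y$ and $\varphi$ on $X$. Then $sr=\varphi$.

The map $rs$ of $(X_1,Y)$ again induces $\psi$ on $Y$ and $\chi$ on $X_1/Y=Z$. By naturality, the new connecting map is $(\Sigma\psi)\delta$.

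After $k$ such steps the connecting map is zero. So, after suspension, $X_k$ retracts onto $Y$. The sum of the retraction and the quotient map is a homology isomorphism $X_k\to Y\vee Z$, hence a homotopy equivalence. It can be taken to be the identity on $Y$. It conjugates our map to some $\Phi_u$. ∎

Condition (b) is unaffected by suspension. It is also invariant under elementary equivalence in $\mathcal H_2$. Indeed, if $\varphi=sr$ and $\varphi'=rs$, then $\rho'=(r|_Y)\rho s$ satisfies $\rho'i'=\psi'^{k+1}$ and $\rho'\varphi'=\psi'\rho'$.

**(a)⇒(b).** Suppose $S=A\sqcup R$. Small filtration pairs $(N_A,L_A)$ and $(N_R,L_R)$ give the triple
$$(N_A\cup N_R,\;N_A\cup L_R,\;L_A\cup L_R).$$
Its index map is $\psi\vee\chi$, which satisfies (b). The general case follows from Proposition 3 and the invariance of (b).

**(b)⇒(c).** We have $(\Sigma\psi)^k\delta=(\Sigma\rho)(\Sigma i)\delta=0$. Any $\Phi_u$ given by Lemma 7 satisfies (b), say with the row vector $(\psi^l,w)$. Equivariance of this map says that $\psi^lu+w\chi=\psi w$.

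**(c)⇒(a).** The factorizations
$$\Phi_u=\begin{pmatrix}1&u\\0&\chi\end{pmatrix}\begin{pmatrix}\psi&0\\0&1\end{pmatrix},\qquad
\Phi_{\psi u}=\begin{pmatrix}\psi&0\\0&1\end{pmatrix}\begin{pmatrix}1&u\\0&\chi\end{pmatrix}$$
show that $\Phi_u$ is strong shift equivalent to $\Phi_{\psi^lu}$. If $\psi^lu=\psi w-w\chi$, then $\begin{pmatrix}1&w\\0&1\end{pmatrix}$ conjugates the latter to $\Phi_0$.

Choose $\psi$ and $\chi$ strict. The decomposition defining $\kappa(\psi\vee\chi)$ has no connecting orbits, so Theorem A gives (a). ∎

The proof also shows that (c) does not depend on the choice of $u$.

**Example.** Let $Y=S^a$, $Z=S^{a+1}$ and $\psi=\chi=\mathrm{id}$. These are indices of hyperbolic fixed points with adjacent unstable dimensions, the situation of the main examples in [SG]. Here $\delta\in\mathbb Z$ is the integral connection homomorphism $\Gamma$. When it vanishes, exactly one obstruction remains, namely $u\in\pi_1^s=\mathbb Z/2$.

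For $a\ge3$, Theorem A realizes the nonzero value of $u$. In that decomposition the homological index sequence splits equivariantly, yet connecting orbits persist under every continuation of the decomposition.

## 8. Proof of Theorem E

A *block* for $v$ is a compact set $B=\{x\in O:a(x)\le0\le b(x)\}$, where $a,b$ are smooth functions on an open set $O$, such that:

- $va<0$ on $B^+=B\cap\{a=0\}$;
- $vb<0$ on $B^-=B\cap\{b=0\}$;
- $da$ and $db$ are independent on $B^+\cap B^-$.

Every isolated invariant set is $\operatorname{Inv}B$ for such a block with corners [WY]. The conditions are open and convex in $v$.

### Invariance

By openness, it suffices to compare two blocks $B,B_1$ for the same $(v,S)$. Let $t_\pm:B\to[0,\infty]$ be the forward and backward exit times. They are continuous, and smooth where finite. Put $B'=\{t_+\ge T,\ t_-\ge T\}$. This is a block whenever $2T>0$ is a regular value of $t_++t_-$, and it shrinks to $S$ as $T\to\infty$.

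Each orbit segment in $B$ meets $B'$ in a connected set. For large $T$ the same holds for segments in $B_1$. Otherwise there would be segments in $B_1$ that leave $B$ and whose endpoints tend to $S$. They would converge to a full orbit in $B_1$ not contained in $S$.

Define $\pi:B/B^-\to B'/B'^-$ by sending $x$ to the first point of its forward orbit segment in $B$ that lies in $B'$, and to $*$ if there is none.

Where $\pi(x)\ne*$, continuity follows from transversality to $B'^+$. Where $\pi(x)=*$, the forward segment is finite and meets $B'$ in at most one point, which lies in $B'^-$. Nearby segments can meet $B'$ only near that point, so $\pi$ is continuous there too.

The inverse image of a point other than $*$ is a point or a compact orbit arc. The compact set $\pi^{-1}(*)$ is invariant under the induced semiflow, which carries it to $*$ in bounded time. So all point inverses are contractible, and $\pi$ is simple by (T4). The same argument applies to $B_1$. This proves invariance.

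### Models

Let $N\subset\mathbb R^m$ be a compact smooth submanifold of codimension zero, and let $\Omega\subset\operatorname{int}N$ be a smooth ball. The vector fields pointing strictly into both $N$ and $\Omega$ form a nonempty convex set. For each of them, $N\setminus\operatorname{int}\Omega$ is a block. Its quotient $N/\Omega$ has the simple homotopy type of $N$, pointed in $\Omega$.

This defines a continuation class $[N,\Omega]$, which is unchanged by ambient isotopy. By the disc theorem, it depends on $\Omega$ only through the component of $N$ that contains it. Stabilization replaces $N$ by $N\times D^k$, with corners rounded. Taking smooth regular neighbourhoods for $N$ realizes every pointed simple homotopy type.

### Every stable class has a model

Let $B$ be a block for $(v,S)$. Choose $\lambda>0$ so that $va+2\lambda a<0$ on $B$. On $\mathbb R^n\times\mathbb R$ put
$$w=(v(x),-\lambda y),\qquad F=a(x)+y^2/\varepsilon^2,\qquad z=b(x)+y .$$
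Restrict $x$ to a small neighbourhood of $B$. For small $\varepsilon$, the set $\hat B=\{F\le0\le z\}$ is compact and isolates $S\times\{0\}$. On its face $F=0$ we have $wF=va+2\lambda a<0$. On its face $z=0$ we have $wz=vb-\lambda y<0$.

Extend $b$ from a neighbourhood of $B$ to $\mathbb R^n$, so that $(x,z)$ are global coordinates. For a suitable stereographic chart $\sigma:\mathbb R^n\to S^n$, the embedding $(x,z)\mapsto e^z\sigma(x)$ preserves orientation. Near $\hat B$ it is therefore the end of an ambient isotopy. So we may assume that $z$ is the logarithm of the distance to the origin.

Choose $\eta>0$ with $wz<0$ on $\hat B\cap\{z\le3\eta\}$. Using a partition of unity, change $w$ away from $\hat B$ so that $wz<0$ on the whole shell $\{0\le z\le3\eta\}$.

Let $\Omega$ be the ball $\{z\le\eta\}$. Let $N$ be $\hat B\cup\{z\le2\eta\}$, with its corner rounded by a smoothed minimum of $F$ and $z-2\eta$. Then $w$ points strictly into $N$ and $\Omega$. Every orbit meeting the shell enters $\operatorname{int}\Omega$, so $\operatorname{Inv}(N\setminus\operatorname{int}\Omega)=S\times\{0\}$. Thus $(v,S)$ is stably equivalent to $[N,\Omega]$.

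### Uniqueness of models

This is Mazur's stable equivalence argument [Ma]. Let $N,N'\subset\mathbb R^m$ be models, with a simple homotopy equivalence $N\to N'$ matching the marked components. Take $k\ge m+6$, and put $V=N\times D^k$ and $V'=N'\times D^k$, with corners rounded.

Homotope the equivalence to an embedding $N\to\operatorname{int}V'$. By general position, this embedding is isotopic in $\mathbb R^{m+k}$ to the standard inclusion. So, after an ambient isotopy, $V\subset\operatorname{int}V'$ and this inclusion is a simple homotopy equivalence.

Put $C=V'\setminus\operatorname{int}V$ and work in one component. Since $k\ge3$, the inclusions identify the fundamental groups of $\partial V$, $\partial V'$, $C$, $V$ and $V'$. Excision in the universal covers shows that $\partial V\subset C$ is a homotopy equivalence with the same torsion as $V\subset V'$, namely zero. By duality, $C$ is an h-cobordism, and by the s-cobordism theorem it is a product.

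Hence $V$ is ambient isotopic to $V'$, and the two models are stably equivalent. ∎

By (T2), statements 1 and 3 of Theorem B therefore hold for flows too. The homotopy index is not complete for flows either. The lens spaces $L(7,1)$ and $L(7,2)$ are homotopy equivalent but not simple homotopy equivalent [Co]. As attracting submanifolds of $\mathbb R^7$, they have the same Conley index and are not stably equivalent.
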